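\documentclass[pre,aps,onecolumn,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The steady solution of the Boltzmann equation for nearly elastic vibrated granular disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dilute bed of inelastic disks on a vibrating wall is studied using the full nonlinear Boltzmann equation. Sunthar and Kumaran solved a linearised third-order truncation of this problem, with the wall conditions met only in part. We prove that the untruncated equation has a locally unique steady solution for any number of layers, provided the collisions are sufficiently elastic. We obtain its expansion in the ratio $\eps$ of the squared wall velocity to the temperature. The expansion is singular at the wall: the distribution departs from a Maxwellian by an amount of exact order $\eps^{2/3}$, and the density and temperatures have corrections of order $\eps\ln(1/\eps)$ with explicit coefficients. The Hermite moment equations are solved at every odd order with all their wall conditions, and are shown to converge to the true first correction.
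\end{abstract}

\maketitle

\section{Introduction}

A layer of grains shaken from below is one of the simplest steady states in which energy enters at a boundary and is lost in the bulk. For nearly elastic collisions it resembles an isothermal atmosphere. Kumaran \cite{kum} found its temperature and set up a formal expansion about it. Sunthar and Kumaran \cite{sk} truncated the first correction at third order in Hermite polynomials and integrated it using Bessel functions. They had more wall conditions than free constants, and the error of the truncation was not estimated. Later theories include an Enskog extension \cite{sk2}, Navier--Stokes solutions \cite{brey,ramirez}, a temperature jump condition for thermal walls \cite{khain}, and an anisotropic Gaussian model \cite{meer}. Each of these uses a closure.

Results without a closure have concerned other settings. Nearly elastic steady states have been constructed for gases heated throughout their volume \cite{mm,tristani}, and elastic ones for non-isothermal walls \cite{egkm,medina}. For linear equations without a body force, the boundary conditions and convergence of Grad's method \cite{grad} are treated in \cite{sarna,liyang}. At a diffusely reflecting wall the moments remain finite and their gradients diverge logarithmically \cite{takata,clt}. We know of no published construction of the vibrated bed from the nonlinear equation.

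In this paper we give such a construction, and show that the first correction to the moments themselves diverges logarithmically at the wall. The expansion used in \cite{kum,sk} is therefore correct in the interior but fails in a thin layer. We also complete the moment method of \cite{sk} and prove its convergence. Two standard ideas enter the proof: pointwise bounds on the gain term at high speed \cite{arkeryd}, and the passage between Gaussian and slower weights \cite{gmm}.

In Sec.~\ref{sec:form} we formulate the problem and state the result for the nonlinear equation. Section~\ref{sec:mom} does the same for the moment equations. Both results are proved in Sec.~\ref{sec:sol}, which ends with the closed form at third order.

\section{Basic formulation}\label{sec:form}

The disks have unit mass, diameter $\sigma$ and restitution coefficient $e$. There are $N$ of them per unit width, under gravity $g$. The wall moves sinusoidally with velocity amplitude $U_0$. Kumaran's temperature and the two dimensionless parameters are
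\begin{equation}\label{eq:par}
T_0=\frac{2\sqrt2\,U_0^2}{\pi N\sigma(1-e^2)},\qquad
\lambda=N\sigma,\qquad
\eps=\frac{U_0^2}{T_0}=\frac{\pi\lambda(1-e^2)}{2\sqrt2}.
\end{equation}
We fix any $\lambda>0$ and let $\eps\to0$, that is, $e\to1$. The notation $a\lesssim b$ means $a\le Cb$ with $C$ independent of $\eps$.

\paragraph{Non-dimensionalisation}
Velocities $u=(u_x,u_z)$ are measured in units of $\sqrt{T_0}$ and heights $z\ge0$ in units of $T_0/g$. All functions are even in $u_x$. The steady equation is
\begin{equation}\label{eq:B}
Df=\lambda\bigl(\Gamma_e(f,f)-\nu[f]f\bigr),\qquad
D=u_z\partial_z-\partial_{u_z},\qquad \iint f\,\dd z\,\dd u=1,
\end{equation}
where $\nu[f](u)=2\int|u-v|f(v)\,\dd v$.

To write the gain term, regard velocities as complex numbers. Disks with velocities $v,V$ collide at the rate $|v-V|\cos\theta\,\dd\theta$, $|\theta|<\pi/2$. They leave with velocities $V+(v-V)\zeta_j$, where
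\[
\zeta_1=1-\zeta_2,\qquad \zeta_2=\beta\cos\theta\,\ee^{i\theta},\qquad \beta=(1+e)/2 .
\]
Changing variables from $v$ to the outgoing velocity gives the symmetric bilinear form
\begin{equation}\label{eq:gain}
\Gamma_e(G,H)(u)=\frac12\sum_{j=1}^2\int\dd V\,H(V)\int\dd\theta\,
\frac{|u-V|\cos\theta}{|\zeta_j|^3}\,G(v),\qquad v=V+\frac{u-V}{\zeta_j}.
\end{equation}

We write
\[
E=z+\tfrac12|u|^2,\qquad w=\sqrt{u_z^2+2z},\qquad c=\sqrt{2E},\qquad \ell=\eps^{1/3}.
\]
Thus $w$ and $c$ are the vertical and total speeds that a freely falling disk has at the wall. A free flight from the wall back to the wall will be called an orbit. It is labelled by $(u_x,w)$, and $\dd z\,\dd u=w\,\dd w\,\dd u_x\,\dd t$. Solutions are understood to be absolutely continuous along almost every orbit. We put $m=\ee^{-|u|^2/2}/2\pi$, $M=\ee^{-z}m$, $\av{\varphi}=\int\varphi\, m\,\dd u$ and $\nu=\nu[m]$.

\subsection{Boundary conditions}

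As in \cite{kum,sk}, the displacement of the wall is neglected and its phase is averaged. Let $f_\pm(u_x,w)=f(0,u_x,\pm w)$, let $U=\sqrt\eps\sin\vartheta$, and denote the average over the phase $\vartheta$ by a bar. A disk arriving with speed $w$ meets the wall at a rate proportional to $w+U$ and leaves with speed $w+2U$. Hence
\begin{equation}\label{eq:wall}
f_+=Pf_-,\qquad P\varphi(w)=\overline{(1+U/w)\,\varphi(w+2U)}\quad\text{for }w>3\sqrt\eps .
\end{equation}
Slower disks may strike the wall repeatedly. We allow any rule for them, provided that $P$ is a Markov operator in $w$, reversible for the flux measure $w\,\dd w$, with jumps no larger than $3\sqrt\eps$. One such rule keeps the jumps of Eq.~\eqref{eq:wall} that land above $3\sqrt\eps$ and is specular otherwise. The expansions below do not depend on the rule.

For $w>3\sqrt\eps$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
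|(P-1)\varphi|\lesssim\eps\bigl(|\varphi''|+|\varphi'|/w\bigr),\qquad
(P-1)\varphi=\eps\bigl(\varphi''+\varphi'/w\bigr)+O\bigl(\eps^2(|\varphi''''|+|\varphi'''|/w)\bigr),
\end{equation}
with the bounds taken over the range of the jumps. This is the diffusion in velocity familiar from Fermi acceleration \cite{ll}. In particular $(P-1)M_-\simeq\eps(w^2-2)M_-$.

The mean energy gain $\gamma(w)=(P-1)(w^2/2)$ equals $2\eps$ for $w>3\sqrt\eps$ and is $O(\eps)$ otherwise. By Eq.~\eqref{eq:par}, the balance of power and dissipation is $B(f)=0$, where
\begin{equation}\label{eq:bal}
B(f)=\frac1\eps\int\gamma f_-\,w\,\dd w\,\dd u_x-\cD(f,f),\qquad
\cD(G,H)=\frac{\sqrt2}{3\pi}\int\dd z\iint|u-v|^3G(u)H(v)\,\dd u\,\dd v .
\end{equation}
By reversibility, the power for $f=M$ is $\int\frac12w^2(P-1)M_-\,w\,\dd w\,\dd u_x$. Using the explicit form of $P$ for all $w$ changes this by $O(\eps^3)$, and gives $(2\pi)^{-1/2}(4\overline{U^2}+\frac23\overline{U^4})+O(\eps^3)$. Since $\cD(M,M)=\sqrt{2/\pi}$,
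\begin{equation}\label{eq:BM}
B(M)=\frac{\eps}{4\sqrt{2\pi}}+O(\eps^2).
\end{equation}
At $\eps=0$ the linearisation of $B$ about $M$ is $B'(y)=2\int y_-w\,\dd w\,\dd u_x-2\cD(M,y)$.

\subsection{First-order problem}

The linearised collision operator is $L\varphi=\nu\varphi+\nu[m\varphi]-2\Gamma_1(m\varphi,m)/m$. We use the following known fact, valid for hard spheres in dimension two or more \cite{mouhot}. The operator $L$ is symmetric in $L^2(m)$, its null space consists of the collision invariants, and $\av{\varphi L\varphi}$ is bounded above and below by multiples of $\av{\nu(\varphi^\perp)^2}$. Here $\varphi^\perp$ is the component orthogonal to the invariants.

With $k$ a unit vector, Carleman's form of the gain term is
\[
\Gamma_e(m,m)=(2\pi)^{-1/2}\int\dd k\int_0^\infty r\,m(u+\beta rk)\,\ee^{-(u\cdot k-(1-\beta)r)^2/2}\,\dd r .
\]
Its derivatives in $e$ near $e=1$ are bounded by $m$ times a polynomial. Thus $\lambda(\Gamma_e-\Gamma_1)(m,m)=\eps\,mq+O(\eps^2)$, with the same kind of bound on the remainder. Differentiating the weak form gives
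\[
q=\frac{2\sqrt2}{3\pi\,m}\,\nabla\cdot\Bigl[m(u)\int|u-v|(u-v)\,m(v)\,\dd v\Bigr],
\qquad \av q=0,\quad \av{q|u|^2}=-4\sqrt{2/\pi}.
\]
Substituting $f=M(1+\eps h)$ leads formally to
\begin{gather}
(D+\lambda\ee^{-z}L)h=\ee^{-z}q,\qquad h_+-h_-=w^2-2,\label{eq:lin}\\
\iint Mh=0,\qquad B'(Mh)=-\frac1{4\sqrt{2\pi}}.\label{eq:norm}
\end{gather}
Let $\cH$ be the space with squared norm $\int\ee^{-2z}\av{\nu h^2}\dd z$.

\begin{theorem}\label{th:1}
Let $\lambda>0$. Equations~\eqref{eq:lin} and \eqref{eq:norm} have a unique solution $h\in\cH$. There is $\delta>0$ such that, for all sufficiently small $\eps$, Eqs.~\eqref{eq:B} and \eqref{eq:wall} have exactly one solution $f\ge0$ with $|f-M|\le\delta\ee^{-2c}$. It has the following properties as $\eps\to0$.

(i) For every $p\ge0$, $\iint(1+c)^p\,|f-M(1+\eps h)|=o(\eps)$. Uniformly for $w\ge2\ell$,
\[
|f-M(1+\eps h)|\le\bigl[C\eps^2w^{-4}+o(\eps)(1+w^{-1/2})\bigr]\ee^{-c}.
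\]

(ii) $C^{-1}\eps^{2/3}\le\|f-M\|_\infty\le C\eps^{2/3}$.

(iii) For every polynomial $\psi(u)$, uniformly in $0\le z\le1/4$,
\begin{equation}\label{eq:log}
\int\psi f\,\dd u=\ee^{-z}\av\psi-\frac{\eps\,C_\psi}{\lambda}\ln\frac1{z+\eps^{2/3}}+O(\eps),\qquad
C_\psi=\int\frac{\psi(u_x,0)\,m(u_x,0)}{\nu(u_x,0)}\,\dd u_x .
\end{equation}
\end{theorem}

\section{Moment formulation at any order}\label{sec:mom}

Let $n\ge3$ be odd. Let $V_n$ be the polynomials in $u$ of degree at most $n$, even in $u_x$, and let $\Pi$ be the orthogonal projection onto $V_n$ in $L^2(m)$. Below, ``odd'' and ``even'' parts refer to $u_z$. The wall condition in Eq.~\eqref{eq:lin} says that the odd part of $h(0,\cdot)$ is $J=\frac12\mathrm{sgn}(u_z)(u_z^2-2)$. We therefore seek $h_n(z)\in V_n$ with
\begin{equation}\label{eq:mom}
\Pi(D+\lambda\ee^{-z}L)h_n=\ee^{-z}\Pi q,\qquad h_n^{\rm odd}(0)=\Pi J .
\end{equation}
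This wall condition matches the flux of every even moment in $V_n$. For $n=3$ the differential equations are those of \cite{sk}.

Let $\mathsf U=\Pi u_z$, acting on $V_n$, and put
\[
\mathsf N_0=\mathsf U^{-1}\partial_{u_z},\qquad
\mathsf N_1=-\lambda\mathsf U^{-1}\Pi L,\qquad
\mathsf b=\mathsf U^{-1}\Pi q .
\]

\begin{theorem}\label{th:2}
For every $\lambda>0$ and odd $n\ge3$, Eq.~\eqref{eq:mom} has a solution of at most polynomial growth in $z$. It is unique up to a combination of $1$ and $E$, and is given for all $z\ge0$ by the convergent series
\begin{equation}\label{eq:series}
h_n=\sum_{j\ge0}\ee^{-jz}p_j,\qquad
p_j=-(j+\mathsf N_0-\partial_z)^{-1}\bigl(\mathsf N_1p_{j-1}+\delta_{j1}\mathsf b\bigr)\quad(j\ge1).
\end{equation}
The $p_j$ are polynomials in $z$, and $p_0$ is a polynomial in $(w^2,u_x^2)$ of degree at most $(n-1)/2$, fixed by the wall condition. With $h$ as in Theorem~\ref{th:1},
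\[
\lim_{n\to\infty}\ \inf_{a,b\in\mathbb R}\|h_n-h-a-bE\|_\cH=0 .
\]
\end{theorem}

The two free constants shift the total mass and the uniform temperature, and are fixed by Eq.~\eqref{eq:norm}. They do not affect the anisotropy or the fluxes.

\section{Solution}\label{sec:sol}

We work in the Banach space $X$ with norm
\[
\|y\|=\operatorname*{ess\,sup}\frac{|y|}{\ee^{-c}+w^{-1/2}\ee^{-3c/2}},
\]
where the supremum includes the boundary values $y_\pm$. Call $F$ \emph{admissible} if $0\le F\le M+\ee^{-2c}$ and $\|F-M\|\le\delta_0$. We fix $\delta_0$ so small that $\nu[F]\gtrsim1+|u|$ for $z\le1$. With $\bar w=\min(w,1)$, the expected number of collisions on an orbit then satisfies
\begin{equation}\label{eq:tau}
\tau_F=\lambda\oint\nu[F]\,\dd t\gtrsim\bar w .
\end{equation}

\subsection{Collision integrals}

Let $\Gamma^>$ be the part of Eq.~\eqref{eq:gain} with $|v|\ge|V|$, so that $\Gamma(G,H)=\Gamma^>(G,H)+\Gamma^>(H,G)$.

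\begin{lemma}\label{l:coll}
The following hold uniformly in $e$.

(a) If $|G|\le\ee^{-\kappa c}$ and $|H|\le(1+|u_z|^{-3/4})\ee^{-\kappa c}$, then $|\Gamma_e(G,H)|\lesssim\ee^{-\kappa'c}$ for any $0<\kappa'<\kappa$. The same holds with $E$ in place of $c$.

(b) If $1\le\kappa\le2$ and $0\le H\lesssim\ee^{-\kappa c}$, then
\[
\Gamma^>_e(\ee^{-\kappa c},H)\lesssim(1+c)^{-1/8}\bigl(\nu[H]+\ee^{-\sqrt z/8}\bigr)\ee^{-\kappa c}.
\]

(c) For $H$ as in (a) and fixed $z$, the functions $\Gamma_e(M,H)$ are equicontinuous in $(u,e)$ on compact sets.
\end{lemma}

\pf
We have $|\sin\theta|\le|\zeta_1|\le(1-\frac34\cos^2\theta)^{1/2}$ and $|\zeta_2|=\beta\cos\theta$. The condition $|v-V|\le R$ means $|\zeta_j|\ge|u-V|/R$. On this set the $\theta$ integral of the kernel in Eq.~\eqref{eq:gain} is therefore $\lesssim R^2/|u-V|$. Using $|u-V|^{-1}\le|u_x-V_x|^{-7/8}|u_z-V_z|^{-1/8}$, we find
\begin{equation}\label{eq:mass}
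\text{the integral of $1+|V_z|^{-3/4}$ against the kernel over $|v|+|V|\le R$ is $\lesssim(1+R)^3$.}
\end{equation}
Collisions do not increase the energy, so $c(v)^2+c(V)^2\ge c^2$, where $c=c(u)$. Hence
\[
\ee^{-\kappa(c(v)+c(V))}\le\ee^{-\kappa'c}\,\ee^{-(\kappa-\kappa')(|v|+|V|)},
\]
and Eq.~\eqref{eq:mass} gives (a). The argument for $E$ is the same.

For $G=M$, the $\theta$ integral is continuous in $(u,V,e)$ when $u\ne V$. By the bounds just given, the regions near $V=u$ and at large $V$ contribute uniformly little. This gives (c).

For (b) we may take $c$ large. First let $c(V)\ge c^{1/4}$. Since $c(v)\ge c(V)$, we have $c(v)+c(V)\ge c+c(V)/2$. Repeating the argument for (a) with $\kappa-\kappa'=1/c$ bounds this part by $Cc^3\ee^{-c^{1/4}/8}\ee^{-\sqrt z/8}\ee^{-\kappa c}$.

Next let $c(V)<c^{1/4}$. Then $c(v)\ge c-1$, and $|u-V|\ge c-2c^{1/4}$. The angles with $|\zeta_j|\ge1-c^{-1/4}$ have measure $O(c^{-1/8})$. At all other angles,
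\[
|v|\ge c-3c^{1/4}+\tfrac12c\,(|\zeta_j|^{-1}-1),
\]
so $|\zeta_j|^{-3}\ee^{-\kappa c(v)}\lesssim c^{-1}\ee^{-\kappa c}$. The $\theta$ integral is thus $\lesssim c^{-1/8}|u-V|\ee^{-\kappa c}$. Integration against $H$ proves (b).
\epf

It matters that (b) contains $\nu[H]$ itself. At large heights the true collision frequency need not be comparable with the Maxwellian one.

For admissible $F$ and $\|H\|\le1$ we deduce
\begin{equation}\label{eq:bil}
|\Gamma_e(H,F)|\lesssim(1+c)^{-1/8}\bigl(\nu[F]+\ee^{-\sqrt z/8}\bigr)\ee^{-c},\qquad|\nu[H]|\lesssim1+|u| .
\end{equation}
Indeed, (b) applies to $\Gamma^>(\ee^{-c},F)$. In $\Gamma^>(F,\ee^{-c})$ the product of the weights is at most $C\ee^{-3(c(v)+c(V))/2}$. This term, and the one from $w^{-1/2}\ee^{-3c/2}$, are $\lesssim\ee^{-5c/4}$ by (a).

\subsection{Flight between collisions}

For admissible $F$, consider
\begin{equation}\label{eq:tr}
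(D+\lambda\nu[F])y=S,\qquad y_+=Py_-+b .
\end{equation}

\begin{lemma}\label{l:tr}
Let $\Theta=(1+(w+\ell)^{-a})\ee^{-\kappa c}$, with $0\le a\le4$ and $1\le\kappa\le3$. Suppose that $|S|\le\nu[F]\Theta+S_1$, where $S_1\ge0$ and $\oint S_1\dd t\le\bar w\Theta$. Suppose also that $|b|\le\bar w\Theta$, with $b=0$ for $w<\ell/2$. For small $\eps$, Eq.~\eqref{eq:tr} has a unique solution with integrable wall flux, and $|y|\lesssim\Theta$. It is nonnegative if $S$ and $b$ are.
\end{lemma}

\pf
By Eq.~\eqref{eq:tau}, $1-\ee^{-\tau_F}\ge k_0\bar w$ for some $k_0>0$. Choose a smooth $\eta>0$ with $\eta(s)=1$ for $s\le1$ and $\eta(s)=s^{-a}$ for $s\ge2$. For fixed $\Lambda\ge1$, the weight
\[
\tilde\Theta=\Bigl[1+(\Lambda\ell)^{-a}\eta\Bigl(\frac w{\Lambda\ell}\Bigr)\Bigr]
\exp\Bigl(-\kappa\sqrt{u_x^2+\max(w,1)^2}\Bigr)
\]
is comparable with $\Theta$. Note that $\sqrt\eps\ll\ell$. The function $(P-1)\tilde\Theta$ vanishes for $w\le\Lambda\ell/2$. For $\Lambda\ell/2\le w\le1/2$ it is $O(\eps w^{-2})\tilde\Theta=O(\Lambda^{-3}w)\tilde\Theta$, by Eq.~\eqref{eq:taylor}. For $w\ge1/2$ it is $O(\sqrt\eps)\tilde\Theta$. Also $P(\bar w\tilde\Theta)\ge\bar w\tilde\Theta/2$ for $w\ge\ell/2$. Taking $\Lambda$ large and then $\eps$ small gives
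\[
(P-1)\tilde\Theta\le\tfrac12k_0P(\bar w\tilde\Theta),\qquad|b|\le CP(\bar w\tilde\Theta).
\]

Integration along an orbit turns Eq.~\eqref{eq:tr} into
\[
y_+=P(\ee^{-\tau_F}y_++\Sigma)+b,\qquad|\Sigma|\le C(1-\ee^{-\tau_F})\tilde\Theta .
\]
Inserting $C'\tilde\Theta$ for $y_+$ bounds the right side by
\[
C'\tilde\Theta+\bigl[\tfrac12C'k_0-(C'-C)k_0+C\bigr]P(\bar w\tilde\Theta),
\]
which is at most $C'\tilde\Theta$ for large $C'$. Iteration from zero therefore converges absolutely, preserves positivity, and gives $|y_+|\le C'\tilde\Theta$. The bound in the interior follows along the orbit. A homogeneous solution satisfies $\int w|y_+|\le\int w\ee^{-\tau_F}|y_+|$, and so vanishes.
\epf

When $b=0$ we write $y=R_FS$. For $F=M$ and a specular wall we write $R^0S$. In that case the equation is solved separately on each orbit, and the same bounds hold with $\ell=0$. We shall often use
\begin{equation}\label{eq:orb}
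\oint\ee^{-\sqrt z/8}\dd t\lesssim\bar w,\qquad
\oint(\sqrt z+\ell)^{-1/4}\dd t\lesssim w(w+\ell)^{-1/4}.
\end{equation}

Call a source $F$-\emph{bounded} if
\[
|S|\lesssim(1+c)^{-1/8}\bigl(\nu[F]+\ee^{-\sqrt z/8}\bigr)\ee^{-c}+(\sqrt z+\ell)^{-1/4}\ee^{-2c}.
\]

\begin{lemma}\label{l:stab}
Let $\eps_i\to0$, and let admissible $F_i$ tend to $M$ in $X$. Let $S_i$ be $F_i$-bounded and $S_i^0$ be $M$-bounded with $\ell=0$, with uniform constants. Suppose that, for almost every $z$ and on compact sets of $u$, the $S_i^0$ are equicontinuous and $S_i-S_i^0\to0$ uniformly. Then $\{R^0S_i^0\}$ is precompact in $X$, and $R_{F_i}S_i-R^0S_i^0\to0$ in $X$.
\end{lemma}

\pf
Let $\xi(u_x,w)\in[0,1]$ be continuous, compactly supported in $w>0$, and equal to one for $w\ge w_0$, $c\le R$. Apply Lemma~\ref{l:tr} with $(a,\kappa)=(0,1)$ and $(1/2,3/2)$, using Eq.~\eqref{eq:orb}. The responses to $(1-\xi)S_i$ and $(1-\xi)S_i^0$ have norm at most $CR^{-1/8}+C_R(w_0+\ell)^{1/4}$. This can be made arbitrarily small, so it suffices to treat $\xi S_i$ and $\xi S_i^0$.

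The function $y_i=R^0(\xi S_i^0)$ is supported where $\xi$ is. It is an integral of $\xi S_i^0$ over the two branches of the orbit, with a continuous attenuation factor, against $\dd t=(w^2-2z')^{-1/2}\dd z'$. The function $(w^2-2z')_+^{-1/2}$ depends continuously on $w$ in $L^{3/2}(\dd z')$. The sources are dominated by $Cz'^{-1/8}$, which is locally in $L^3$. H\"older's inequality and dominated convergence show that the $y_i$ are bounded and equicontinuous up to the wall. This proves precompactness.

The difference $R_{F_i}(\xi S_i)-y_i$ solves Eq.~\eqref{eq:tr} with
\[
S=\xi(S_i-S_i^0)-\lambda\nu[F_i-M]y_i,\qquad b=(P-1)y_{i,-}.
\]
Both are supported in a fixed compact subset of $w>0$. The same H\"older estimate gives $\oint|S|\dd t\to0$ uniformly, and equicontinuity gives $b\to0$ uniformly. Lemma~\ref{l:tr} completes the proof.
\epf

\subsection{The layer at the wall}

Let $\tau=\tau_M$, and let $\tau(t)$ be the part of $\tau$ accumulated since the disk left the wall. The function
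\[
h_0=\frac{(w^2-2)\,\ee^{-\tau(t)}}{1-\ee^{-\tau}},\qquad
\tau=\lambda w\int_{-1}^1\ee^{-w^2(1-s^2)/2}\,\nu(u_x,ws)\,\dd s,
\]
satisfies $(D+\lambda\nu[M])h_0=0$ and $h_{0+}-h_{0-}=w^2-2$. Since $\ee^{-\tau(t)}/(1-\ee^{-\tau})$ lies within one of $1/\tau$,
\begin{equation}\label{eq:h0}
h_0=-\frac1{\lambda\,\nu(u_x,0)\,w}+O(1)\qquad(w\le1).
\end{equation}
Its counterpart for the true wall is $y_0=R_M(\lambda\nu[M]M)-M$. Let $\chi$ be a smooth cutoff in $w/\ell$, equal to zero for $w\le\ell$ and to one for $w\ge2\ell$.

\begin{lemma}\label{l:wall}
$|y_0-\eps\chi Mh_0|\lesssim\eps^2\bigl(1+(w+\ell)^{-4}\bigr)\ee^{-3c}$. In particular,
\begin{equation}\label{eq:y0}
|y_0|\lesssim\eps\bigl(1+(w+\ell)^{-1}\bigr)\ee^{-3c},\qquad\|y_0\|\lesssim\eps^{5/6}.
\end{equation}
\end{lemma}

\pf
Put $\tilde M=M\ee^{(1-\chi)w^2/2}$, which is independent of $w$ for $w\le\ell$. The function $M+y_0-\tilde M-\eps\chi Mh_0$ solves Eq.~\eqref{eq:tr} with $F=M$ and
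\[
S=\lambda\nu[M](M-\tilde M),\qquad
b=(P-1)(\tilde M+\eps\chi Mh_0)_--\eps\chi(w^2-2)M_- .
\]
The difference $M-\tilde M$ is supported in $w\le2\ell$ and is $O(\ell^2\ee^{-3c})$, with $\ell^2=\eps^2\ell^{-4}$.

The term $b$ vanishes for $w<\ell/2$. The formula for $\tau$ and Eq.~\eqref{eq:tau} give $|\partial_w^j(Mh_0)_-|\lesssim(1+w^{-1-j})\ee^{-7E/8}$ for $j\le2$. For $\ell/2\le w\le3\ell$, Eq.~\eqref{eq:taylor} shows that each term of $b$ is $O(\eps\,\ee^{-3c})$, with $\eps=\eps^2\ell^{-3}$. For $w\ge3\ell$ the terms of order $\eps$ cancel. Thus $|b|\lesssim\eps^2(1+w^{-3})\ee^{-3c}$ for all $w\ge\ell/2$. Now apply Lemma~\ref{l:tr} with $a=4$ and $\kappa=3$.
\epf

\subsection{The linear problem}

Define
\[
(k,s)=\int\ee^{-z}\av{ks}\dd z,\qquad\mathcal Q(k,s)=\lambda\int\ee^{-2z}\av{kLs}\dd z .
\]
The dual $\cH^*$ of $\cH$ for the first pairing has squared norm $\int\av{s^2/\nu}\dd z$. Suppose that $k\in\cH$, that $k_+=k_-$, and that $(D+\lambda\ee^{-z}L)k=s\in\cH^*$. Then $Mk\,Dk$ is integrable, and its integral over almost every orbit is zero. Hence
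\begin{equation}\label{eq:energy}
\mathcal Q(k,k)=(k,s).
\end{equation}
If $s=0$, then $k$ is a collision invariant at each height and $Dk=0$. Comparing powers of $u$ shows that $k$ is a combination of $1$ and $E$.

Put $Ky=\lambda(2\Gamma_1(y,M)-\nu[y]M)$ and $A=R^0K$. Choose bounded functions $Z_1,Z_2$, compactly supported in $z>0$, such that the integrals of $\nu[M]Z_i$ against $1$ and $E$ form the identity matrix.

\begin{lemma}\label{l:lin}
(a) If $y\in X$ and $|y-Ay|\lesssim(1+w^{-1/2})\ee^{-aE}$ for some $a>3/4$, then $|y|\lesssim(1+w^{-1/2})\ee^{-3E/4}$. In particular $y/M\in\cH$.

(b) The operator $\cL(y,\alpha)=\bigl(y-Ay-\alpha\cdot Z,\ \iint y,\ B'(y)\bigr)$ is invertible on $X\times\mathbb R^2$.
\end{lemma}

\pf
(a) Let $\mathbf 1_R$ be the indicator of $c>R$. It commutes with $R^0$. By Eq.~\eqref{eq:bil}, $\mathbf 1_RA$ has norm $O(R^{-1/8})$ in the supremum norm with weight $\ee^{-c}$.

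We show that its norm also tends to zero for the weight $\ee^{-3E/4}$. If $|y|\le\ee^{-3E/4}$, conservation of energy gives
\[
|\Gamma_1(y,M)|\lesssim\ee^{-z}\ee^{-3E/4}\iint|u-v|\,\ee^{-3|v|^2/8}\bigl(\ee^{-|u'|^2/8}+\ee^{-|v'|^2/8}\bigr)\dd v\,\dd\theta,
\]
where $u',v'$ result from an elastic collision of $u,v$. For fixed $v$ and almost every $\theta$, both outgoing speeds tend to infinity with $|u|$. The integral is therefore $o(|u|)$. Hence $|Ky|\le\omega(|u|)\nu[M]\ee^{-3E/4}$, with $\omega$ bounded and tending to zero. On an orbit with large $c$, the portion with $|u|\le R'$ contributes at most $C_{R'}\ee^{-c^2/2}$ to $\tau$. So $A$ is bounded for this weight, and the norm of $\mathbf 1_RA$ tends to zero.

Now let $r=y-Ay$ and $y'=Ay$. Then $|y'|\lesssim\ee^{-c}$, and Lemma~\ref{l:coll}(a) gives $|Ar|\lesssim\ee^{-3E/4}$. Moreover
\[
(1-\mathbf 1_RA)\,\mathbf 1_Ry'=\mathbf 1_R\bigl(A(1-\mathbf 1_R)y'+Ar\bigr).
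\]
The right side is $\lesssim\ee^{-3E/4}$. For large $R$ the Neumann series converges for both weights, which proves (a).

(b) By Eq.~\eqref{eq:bil} and Lemmas~\ref{l:coll}(c) and \ref{l:stab}, $A$ is compact. So $\cL$ is Fredholm of index zero, and it suffices to prove injectivity. Conservation of mass and energy shows that $\nu[M](y-Ay)$ is orthogonal to $1$ and $E$. Thus $\cL(y,\alpha)=0$ implies $\alpha=0$ and $y=Ay$. By (a) and Eq.~\eqref{eq:energy}, $y/M$ is a combination of $1$ and $E$. Zero mass leaves $y=t(E-2)M$.

The function $(E-2)M$ is the derivative of the unit-mass barometric Maxwellian with respect to its temperature $T$. The wall flux of that Maxwellian varies as $T^{-1/2}$ and its dissipation as $T^{1/2}$. Hence $B'(y)=-t\sqrt{2/\pi}$, and $t=0$.
\epf

\subsection{The nonlinear problem}

We now prove Theorem~\ref{th:1}.

\paragraph{The map}
For $G$ near $M$ in $X$, let
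\[
F=\min\bigl(\max(G,0),\,M+\ee^{-2c}\bigr),\qquad\Phi(G)=\lambda R_F\Gamma_e(F,F)\ge0 .
\]
The truncated function $F$ is admissible. By Lemmas~\ref{l:coll}(b) and \ref{l:tr}, for every $\varkappa>0$,
\begin{equation}\label{eq:tail}
\Phi(G)\le\varkappa\,\ee^{-2c}+C_\varkappa\ee^{-3c}.
\end{equation}
Given two arguments $G,G'$, let $F_*=(F+F')/2$ and $\Phi_*=(\Phi(G)+\Phi(G'))/2$. Subtracting the two equations gives
\begin{equation}\label{eq:diff}
\Phi(G)-\Phi(G')=\lambda R_{F_*}\bigl(2\Gamma_e(F-F',F_*)-\nu[F-F']\Phi_*\bigr).
\end{equation}
Since $|F-F'|\le|G-G'|$, Eqs.~\eqref{eq:bil} and \eqref{eq:tail} and Lemma~\ref{l:tr} imply
\begin{equation}\label{eq:lip}
|\Phi(G)-\Phi(G')|\lesssim\|G-G'\|\,\ee^{-c}.
\end{equation}
We seek a zero of
\[
\cF(y,\alpha)=\Bigl(G-\Phi(G)-\alpha\cdot Z,\ \iint y,\ B(G)\Bigr),\qquad G=M+y,
\]
where the dissipation in $B(G)$ is evaluated on $F$.

\paragraph{An approximate zero}
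The function $G_0=M+y_0$ is nonnegative. By Eq.~\eqref{eq:y0} it is unchanged by the truncation. Direct substitution gives $\Phi(G_0)-G_0=\eps R_{G_0}S_\eps$, where
\[
S_\eps=\frac\lambda\eps\Bigl[(\Gamma_e-\Gamma_1)(M,M)+2\Gamma_e(y_0,M)-\nu[y_0]M+\Gamma_e(y_0,y_0)-\nu[y_0]y_0\Bigr].
\]
The two quadratic terms contribute $O(\eps^{1/3}\ee^{-5c/2})$ to $S_\eps$. For the linear terms use
\[
(w+\ell)^{-1}\le(\sqrt z+\ell)^{-1/4}|u_z|^{-3/4}
\]
and Lemma~\ref{l:coll}(a). This gives $|S_\eps|\lesssim(\sqrt z+\ell)^{-1/4}\ee^{-2c}$. Therefore
\begin{equation}\label{eq:res}
|\Phi(G_0)-G_0|\lesssim\eps\bigl(1+(w+\ell)^{-1/4}\bigr)\ee^{-c}.
\end{equation}

For each $z>0$, Lemmas~\ref{l:coll} and \ref{l:wall} show that $S_\eps$ tends to $S^0=\ee^{-z}Mq+K(Mh_0)$, locally uniformly in $u$. Lemma~\ref{l:stab}, Eq.~\eqref{eq:BM} and dominated convergence now give
\begin{equation}\label{eq:limit}
\frac{\cF(y_0,0)}\eps\longrightarrow\Bigl(-R^0S^0,\ \iint Mh_0,\ B'(Mh_0)+\frac1{4\sqrt{2\pi}}\Bigr)
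\quad\text{in }X\times\mathbb R^2 .
\end{equation}

\paragraph{Contraction}
We claim that the Lipschitz constant of $\cF-\cL$ on $\|y\|\le\delta$ tends to zero as $(\delta,\eps)\to0$. Take any sequences $\eps_i\to0$ and $G_i,G_i'\to M$ with $G_i\ne G_i'$, and put
\[
H_i=\frac{G_i-G_i'}{\|G_i-G_i'\|},\qquad\tilde H_i=\frac{F_i-F_i'}{\|G_i-G_i'\|}.
\]
By Eq.~\eqref{eq:diff}, the difference quotient of $\Phi$ is $R_{F_*}S_i$, with
\[
S_i=\lambda\bigl(2\Gamma_e(\tilde H_i,F_*)-\nu[\tilde H_i]\Phi_*\bigr).
\]
This source is $F_*$-bounded, and $S_i^0=KH_i$ is $M$-bounded.

Fix $z>0$. On any bounded set of velocities, $\tilde H_i=H_i$ for large $i$. Also $F_*\to M$ and $\Phi_*\to M$ there, the latter by Eqs.~\eqref{eq:y0}, \eqref{eq:lip} and \eqref{eq:res}. By Lemma~\ref{l:coll}(a,c), $S_i-S_i^0\to0$ locally uniformly in $u$. Lemma~\ref{l:stab} then gives $R_{F_*}S_i-AH_i\to0$ in $X$.

The difference quotient of $B$, less $B'(H_i)$, is
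\[
\int(\gamma/\eps-2)H_{i,-}\,w\,\dd w\,\dd u_x-2\cD(F_*,\tilde H_i)+2\cD(M,H_i).
\]
It tends to zero by dominated convergence. This proves the claim.

Fix $\delta$ small. For small $\eps$, the map $1-\cL^{-1}\cF$ is a contraction on the ball of radius $\delta$ in $X\times\mathbb R^2$. It maps this ball into itself, because $\|y_0\|$ and $\cF(y_0,0)$ tend to zero. So $\cF$ has exactly one zero $(y,\alpha)$ there. Applying the claim on shrinking balls gives
\begin{equation}\label{eq:exp}
(y-y_0,\alpha)=-\cL^{-1}\cF(y_0,0)+o(\eps).
\end{equation}
In particular $\|y-y_0\|=O(\eps)$.

\paragraph{Removal of the truncation and of $\alpha$}
Put $f=\Phi(G)$. Equations~\eqref{eq:y0}, \eqref{eq:lip} and \eqref{eq:res} give
\begin{equation}\label{eq:sup}
|f-M|\lesssim\eps^{2/3}\ee^{-c}.
\end{equation}
Together with Eq.~\eqref{eq:tail}, this gives $|f-M|\le o(1)\ee^{-2c}$. Off the support of $Z$ we have $G=f$, which lies between $0$ and $M+\ee^{-2c}$. On that compact support, $G$ is uniformly close to $M$. Hence $F=G$ everywhere, and
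\[
Df=\lambda\bigl(\Gamma_e(G,G)-\nu[G]G\bigr)+\lambda\nu[G]\,\alpha\cdot Z,\qquad f_+=Pf_-,\qquad f_\pm=G_\pm .
\]
Integrate this equation against $1$ and $E$. The wall and the collisions conserve mass, and $B(G)=0$. Thus $\nu[G]\,\alpha\cdot Z$ is orthogonal to $1$ and $E$. The matrix of these two conditions is close to the identity, so $\alpha=0$. Hence $f=G$ solves Eqs.~\eqref{eq:B} and \eqref{eq:wall}.

Conversely, any solution $f\ge0$ with $|f-M|\le\delta\ee^{-2c}$ is admissible and satisfies $f=\Phi(f)$ and $B(f)=0$. It gives a zero of $\cF$ in the ball, and so is unique.

\paragraph{Asymptotic form}
By Eqs.~\eqref{eq:limit} and \eqref{eq:exp},
\begin{equation}\label{eq:final}
f=M+y_0+\eps r+o(\eps)\quad\text{in }X,
\end{equation}
where $r-Ar=R^0S^0$, and $h=h_0+r/M$ satisfies Eqs.~\eqref{eq:lin} and \eqref{eq:norm}. Lemma~\ref{l:coll}(a), with the weight $E$, gives $|S^0|\lesssim(1+z^{-1/8})\ee^{-7E/8}$. Hence $|R^0S^0|\lesssim(1+w^{-1/4})\ee^{-13E/16}$, and Lemma~\ref{l:lin}(a) shows that $r/M\in\cH$. The volume element of the orbits is $2w^2\dd w\,\dd u_x$, so $h_0\in\cH$ as well. Uniqueness of $h$ follows from Eq.~\eqref{eq:energy} and the end of the proof of Lemma~\ref{l:lin}.

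Statement (i) follows from Eq.~\eqref{eq:final} and Lemma~\ref{l:wall}. In the integral bound, the error of that lemma and the omitted region $w\le2\ell$ each contribute $O(\eps^{5/3})$.

The upper bound in (ii) is Eq.~\eqref{eq:sup}. For the lower bound, take $|u_x|\le1$ and $\Lambda\ell\le w\le2\Lambda\ell$. Equation~\eqref{eq:h0} and Lemma~\ref{l:wall} give
\[
|f-M|\ge\eps^{2/3}\bigl(C^{-1}\Lambda^{-1}-C\Lambda^{-4}\bigr)-O(\eps^{5/6}),
\]
and we choose $\Lambda$ large.

For (iii), elements of $X$ have velocity moments bounded uniformly in $z$. The error in Lemma~\ref{l:wall} contributes $O(\eps^2\ell^{-3})=O(\eps)$. It remains to integrate $\eps\chi Mh_0\psi$. Equation~\eqref{eq:h0} and
\[
\int_{w\le1}\chi\,\frac{\dd u_z}w=\ln\frac1{z+\ell^2}+O(1)
\]
give Eq.~\eqref{eq:log}. This completes the proof of Theorem~\ref{th:1}.
\epf

\subsection{The moment equations}

We now prove Theorem~\ref{th:2}.

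\paragraph{Construction}
Fix the Hermite degree in $u_x$, which is even. The remaining Hermite polynomials in $u_z$ form a chain of even length, because $n$ is odd. On this chain, $\mathsf U$ and $j\mathsf U+\partial_{u_z}$, $j\ge1$, are tridiagonal with zero diagonal and nonzero off-diagonal entries. Such matrices of even size are invertible.

Equation~\eqref{eq:mom} thus reads $h_n'=\mathsf N_0h_n+\ee^{-z}(\mathsf N_1h_n+\mathsf b)$. Every $p_0$ of the stated form lies in $V_n$ and satisfies $Dp_0=0$. On polynomials in $z$ of bounded degree, $j+\mathsf N_0-\partial_z$ is invertible, with inverse of norm $O(1/j)$. The coefficients of $p_j$ are therefore $O(C^j/j!)$, and Eq.~\eqref{eq:series} solves the differential equation.

A homogeneous solution of polynomial growth, with no odd part at the wall, satisfies Eq.~\eqref{eq:energy} with $s=0$. It is a collision invariant at each height. As $n\ge3$, it is annihilated by $D$ itself, and so is a combination of $1$ and $E$. This proves uniqueness.

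Now consider the linear map from $p_0$ to the odd wall value of the homogeneous series. It acts between spaces of the same dimension, and its kernel has dimension two. By conservation, its range lies in the subspace with zero mass and energy fluxes, which has codimension two. The range is therefore this whole subspace. For the inhomogeneous series, conservation gives
\begin{equation}\label{eq:flux}
\av{u_zh_n}=0,\qquad\tfrac12\av{u_z|u|^2h_n}=\sqrt{2/\pi}\,\ee^{-z}.
\end{equation}
At $z=0$ these are exactly the fluxes of $J$, and hence of $\Pi J$. So the wall condition can be met.

\paragraph{Uniform bound}
Put
\[
\psi=\ee^{-z}\frac{(w^2-2)u_z}{2w}+b_1(z)u_z+b_2(z)u_z(|u|^2-4),
\]
with $b_1,b_2$ chosen so that $\psi$ has the fluxes in Eq.~\eqref{eq:flux}. Then $b_i(0)=0$ and $\psi(0,\cdot)=J$. Since $D(u_z/w)=-1/w$, we have $D\psi\in L^2(\dd z;L^2(m))$. Also $\psi\in L^2(\dd z;H^1(m))$. Thus $\Pi\psi\to\psi$ in this space, and hence in $L^2(\dd z;L^2(\nu m))$.

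The operator $D$ changes the Hermite degree by one, and even elements of $V_n$ have degree at most $n-1$. Since $\psi$ is odd, $\Pi D\Pi\psi=\Pi D\psi$. So $k_n=h_n-\Pi\psi$ has no odd part at the wall and satisfies
\[
\Pi(D+\lambda\ee^{-z}L)k_n=\Pi s_n,\qquad s_n=\ee^{-z}q-D\psi-\lambda\ee^{-z}L\Pi\psi .
\]
In $\cH^*$, $s_n$ tends to $s=\ee^{-z}q-D\psi-\lambda\ee^{-z}L\psi$. At each height $s_n$ is orthogonal to $1$ and $|u|^2$ by Eq.~\eqref{eq:flux}, and to $u_z$ by parity. The identity $\mathcal Q(k_n,k_n)=(k_n,s_n)$ therefore bounds $k_n^\perp$ in $\cH$.

The mass flux is zero, so $k_n=a(z)+d(z)(|u|^2-2)/2+k_n^\perp$. Testing the equation with $u_z(|u|^2-4)$ and with $u_z$ gives
\[
(4d+l_1)'=l_3+\av{u_z(|u|^2-4)s_n},\qquad(a+d+l_2)'=d+l_2 .
\]
The $l_i$ are linear functionals of $k_n^\perp(z)$, bounded independently of $n$ and $z$. After subtracting multiples of $E$ and $1$, both differentiated quantities vanish at $z=0$. Hardy's inequality, $\int\ee^{-2z}Y^2\le\int\ee^{-2z}Y'^2$ for $Y(0)=0$, then gives
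\begin{equation}\label{eq:hydro}
\inf_{a',b'}\|k_n-a'-b'E\|_\cH\lesssim\|k_n^\perp\|_\cH+\|s_n\|_{\cH^*}.
\end{equation}

\paragraph{Convergence}
With this normalisation, $k_n$ is bounded in $\cH$. Let $k$ be a weak limit along a subsequence. Let $\varphi$ be smooth and compactly supported in $z\ge0$, with $\varphi(0,\cdot)$ even. Testing with $\Pi\varphi$ gives
\[
-(k_n,D\Pi\varphi)+\mathcal Q(k_n,\Pi\varphi)=(s_n,\Pi\varphi).
\]
The Hermite series of $\varphi$ converges with its derivatives and with any polynomial weight. Hence $(D+\lambda\ee^{-z}L)k=s$ and $k_+=k_-$. The function $h-\psi$ solves the same problem. By Eq.~\eqref{eq:energy}, the two differ by a combination of $1$ and $E$. Moreover,
\[
\mathcal Q(k_n,k_n)=(k_n,s_n)\to(k,s)=\mathcal Q(k,k),
\]
so $k_n^\perp\to k^\perp$ strongly. The argument for Eq.~\eqref{eq:hydro} applies also to $k_n-k$, with source $s_n-s$. This gives convergence along the subsequence. The limit is the same for every subsequence, modulo $1$ and $E$, which proves Theorem~\ref{th:2}.
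\epf

\subsection{Third order}

In the notation of \cite{sk}, with a factor $\eps$ removed,
\[
h_3=\rho_1+A_1(u_z^2-1)+A_2(u_z^3-3u_z)+A_3(u_x^2-1)+A_4u_z(u_x^2-1).
\]
The ratio $\av{\varphi L\varphi}/\av{\varphi^2}$ equals $2\sqrt\pi$, $\sqrt\pi$ and $3\sqrt\pi$ for $\varphi=u_z^2-u_x^2$, $u_z(|u|^2-4)$ and $u_z^3-3u_zu_x^2$, respectively. These values are equivalent to the collision matrix of \cite{sk}.

Put $x=\ee^{-z}$, $\mu=\sqrt\pi\lambda$ and $s_0=\sqrt{2/\pi}$. Let $\Delta=2(A_1-A_3)$ and $Y=x(6A_2-2A_4)$. The moment equations reduce to
\[
6A_2+2A_4=2s_0x,\qquad
\frac{\dd Y}{\dd x}=2\mu x\Delta,\qquad
x\frac{\dd\Delta}{\dd x}=2\mu(Y-s_0x^2),\qquad
x\frac{\dd A_1}{\dd x}=\frac{\mu Y}4 .
\]
The wall conditions are $6A_2=2s_0$ and $A_4=0$ at $x=1$. Polynomial growth in $z$ requires $Y\to0$ as $x\to0$. The solution is
\begin{equation}\label{eq:third}
\Delta=s_0\Bigl[\frac1\mu+\frac{I_0(2\mu x)}{I_1(2\mu)}\Bigr],\qquad
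Y=s_0\Bigl[x^2+\frac{xI_1(2\mu x)}{I_1(2\mu)}\Bigr],\qquad
2A_1=\text{const}+\frac{s_0}4\Bigl[\mu x^2+\frac{I_0(2\mu x)}{I_1(2\mu)}\Bigr].
\end{equation}
The density follows from $\partial_z(\rho_1+2A_1)=2A_1$. In this approximation the anisotropy is $T_z-T_x=\eps\Delta$, which is positive at every height.

\section{Discussion}

The overspecification reported in \cite{sk} comes from prescribing temperatures at the wall. The wall fixes only fluxes, and Theorem~\ref{th:2} shows that these supply the right number of conditions at every odd order. The one nontrivial solvability condition is Kumaran's formula for $T_0$.

The true wall values follow from Eq.~\eqref{eq:log}. With the density $\rho=\int f\,\dd u$ and the temperatures $T_i=\rho^{-1}\int u_i^2f\,\dd u$,
\begin{align*}
\rho(0)&=1-\frac{2C_1}{3\lambda}\,\eps\ln\frac1\eps+O(\eps),\\
T_z(0)&=1+\frac{2C_1}{3\lambda}\,\eps\ln\frac1\eps+O(\eps),\\
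T_z(0)-T_x(0)&=\frac{2C_{u_x^2}}{3\lambda}\,\eps\ln\frac1\eps+O(\eps).
\end{align*}
Both constants are positive. They are single integrals of explicit functions, since
\[
\nu(u)=\sqrt{2\pi}\,\ee^{-s}\bigl[(1+2s)I_0(s)+2sI_1(s)\bigr],\qquad s=|u|^2/4 .
\]
The values $T_z(0)=1+\eps/2$ and $T_x(0)=1$ proposed in \cite{sk} thus miss the leading correction. The sign of the density correction agrees with the deficit noted there. A truncation of fixed order is smooth at the wall and cannot contain the logarithm.

The exponent has a simple interpretation. A disk with small $w$ bounces about $1/w$ times between collisions, and each bounce changes its speed by about $\sqrt\eps$. The accumulated change $\sqrt{\eps/w}$ is comparable with $w$ when $w\sim\eps^{1/3}$. Such disks rise to a height of order $\eps^{2/3}$. To observe this layer, both the wall displacement and the disk diameter should be small compared with $\eps^{2/3}T_0/g$.

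In summary: (a) The nonlinear Boltzmann equation for the vibrated bed has a locally unique steady solution for every $N\sigma$, when $e$ is close enough to one. (b) Its first correction is the solution of Eqs.~\eqref{eq:lin} and \eqref{eq:norm}, except in a layer of thickness $\eps^{2/3}$. (c) This layer produces corrections of order $\eps\ln(1/\eps)$ to the density and temperatures at the wall. (d) The moment equations can be solved at every odd order with all their wall conditions, and they converge to the first correction. (e) We have not obtained an explicit range of $e$ or a rate of convergence in $n$. Uniqueness far from the Maxwellian, and the stability of the solution, are not addressed.

\begin{thebibliography}{99}
\bibitem{kum} V. Kumaran, J. Fluid Mech. \textbf{364}, 163 (1998).
\bibitem{sk} P. Sunthar and V. Kumaran, \emph{An approximate solution to the Boltzmann equation for vibrated granular disks}, arXiv:cond-mat/0002347 (2000).
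\bibitem{sk2} P. Sunthar and V. Kumaran, Phys. Rev. E \textbf{63}, 011508 (2000).
\bibitem{brey} J. J. Brey, M. J. Ruiz-Montero, and F. Moreno, Phys. Rev. E \textbf{63}, 061305 (2001).
\bibitem{ramirez} R. Ram\'irez and R. Soto, \emph{Temperature inversion in granular fluids under gravity}, arXiv:cond-mat/0210471.
\bibitem{khain} E. Khain, B. Meerson, and P. V. Sasorov, arXiv:0808.2453.
\bibitem{meer} D. van der Meer and P. Reimann, \emph{Temperature anisotropy in a driven granular gas}, arXiv:cond-mat/0404174.
\bibitem{mm} S. Mischler and C. Mouhot, Discrete Contin. Dyn. Syst. \textbf{24}, 159 (2009).
\bibitem{tristani} I. Tristani, \emph{Boltzmann equation for granular media with thermal force in a weakly inhomogeneous setting}, arXiv:1311.5168.
\bibitem{egkm} R. Esposito, Y. Guo, C. Kim, and R. Marra, Commun. Math. Phys. \textbf{323}, 177 (2013).
\bibitem{medina} R. Medina, \emph{The Boltzmann equation with non-isothermal Maxwell boundary conditions}, arXiv:2604.13572.
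\bibitem{grad} H. Grad, Commun. Pure Appl. Math. \textbf{2}, 331 (1949).
\bibitem{sarna} N. Sarna, J. Giesselmann, and M. Torrilhon, arXiv:1809.08213.
\bibitem{liyang} R. Li and Y. Yang, arXiv:2209.04629.
\bibitem{takata} S. Takata and H. Funagane, J. Fluid Mech. \textbf{717}, 30 (2013).
\bibitem{clt} I.-K. Chen, T.-P. Liu, and S. Takata, Arch. Ration. Mech. Anal. \textbf{212}, 575 (2014).
\bibitem{arkeryd} L. Arkeryd, J. Stat. Phys. \textbf{31}, 347 (1983).
\bibitem{gmm} M. P. Gualdani, S. Mischler, and C. Mouhot, M\'em. Soc. Math. Fr. \textbf{153} (2017).
\bibitem{ll} M. A. Lieberman and A. J. Lichtenberg, Phys. Rev. A \textbf{5}, 1852 (1972).
\bibitem{mouhot} C. Mouhot, Commun. Partial Differ. Equ. \textbf{31}, 1321 (2006).
\end{thebibliography}

\end{document}
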